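\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dof}{Definition}[section]

\begin{document}
\title[A short proof for the generalized Calabi Ansatz]
{A short proof that the generalized Calabi Ansatz defines a hyper
K\"ahler metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cotangent bundle of a Lagrangean pseudo K\"ahler submanifold
$M\subset T^*\C^n$ carries a pseudo hyper K\"ahler metric with an explicit
potential, by a theorem of Cecotti, Ferrara, Girardello and Cort\'es.
We give a short proof. Expanding a square shows that the metric is
invariant under a group of translations which is transitive on the fibres.
Along the zero section one sees that the symplectic form maps the tangent
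bundle homothetically onto the cotangent bundle. It is then parallel by
the uniqueness of the Chern connection. The same argument shows that the
metric is independent of the Lagrangean splitting used to write the
potential, and that it descends to the bundle of intermediate Jacobians
of gauged Calabi Yau 3-folds.
\end{abstract}
\maketitle

\section*{Introduction}
Cecotti, Ferrara and Girardello \cite{C-F-G} found a K\"ahler potential,
the generalized Calabi Ansatz, which produces hyper K\"ahler metrics from
a single holomorphic function. Cort\'es \cite[Thm.~1.5]{C} formulated
their result for Lagrangean pseudo K\"ahler submanifolds
$M\subset T^*\C^n$. His proof computes the metric on $T^*M$, its inverse
and its Christoffel symbols.

Shorter arguments were given by Freed \cite[Thm.~2.1]{F} and Hitchin
\cite{H2}, see also \cite{A-C-D}. They use the flat connection of the
special K\"ahler manifold $M$ to define three 2-forms, check that these
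are closed and satisfy the quaternionic relations, and conclude by
Hitchin's integrability lemma \cite[Lemma~6.8]{H1}. To obtain the theorem
as stated in \cite{C} in this way, one must also construct the flat
connection from the embedding and identify the resulting metric with the
complex Hessian of the given potential.

In the first section we prove the theorem directly from the potential, in
every signature, see Thm.~\ref{mainThm}. The proof uses no Christoffel
symbols, flat connection or integrability lemma, and no derivative of
the metric of $M$ is ever computed. It rests on the identity
\[
(s-ga)\cdot g^{-1}(s-ga)-s\cdot g^{-1}s\;=\;-2\,a\cdot s+a\cdot ga
\]
for a symmetric matrix $g$, and on the uniqueness of the Chern connection.

Both ingredients have a history. The translations which we use go back to
\cite{C-F-G}, and their effect on the potential is computed in
\cite[Prop.~2.1]{C}, after the main theorem, in order to construct
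automorphisms. The same invariance underlies the semi-flat forms of Gross,
Tosatti and Zhang \cite[Section~3]{G-T-Z}, and Tosatti and Zhang
\cite[proof of Thm.~3.1]{T-Z} compare two such forms by comparing them
along the zero section. Our criterion for a 2-form to be parallel,
Lemma~\ref{ChernLemma}, is a form of a known one, cf.\ \cite{B-Ga},
\cite[Section~2.4]{S-S} and \cite[Thm.~1]{Sm}. Our contribution is to use
the symmetry first, which reduces the whole theorem to a block diagonal
matrix. Both ingredients are proved below.

The two remaining sections are not needed for the main theorem. They
recover, by the same method, the known fact that the metric is canonical,
see Thm.~\ref{canThm}, and the application to intermediate Jacobians made
in \cite{C}, see Thm.~\ref{JacThm}.

\tableofcontents

\section{The pseudo hyper K\"ahler metric defined by the generalized
Calabi Ansatz}
As in \cite{C}, we fix a complex symplectic vector space $(V,\omega)$ of
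dimension $2n$ and an antilinear involution $\tau$ such that $\omega$ is
real on the fixed space $V^\tau$. With $i=\sqrt{-1}$, put
\[
\gamma(u,v)=i\,\omega(u,\tau v)\,,\qquad u,v\in V\,.
\]
This is a Hermitian form. A complex submanifold $M\subset V$ of dimension
$n$ is {\bf Lagrangean} if $\omega|TM=0$, and {\bf pseudo K\"ahler} if
$g=\gamma|TM$ is nondegenerate. If $g$ is positive definite, $M$ is
called {\bf K\"ahler}. Tangent and cotangent bundles are always the
holomorphic ones, and the {\bf complex signature} of a metric is its
signature as a Hermitian form. For a nondegenerate Hermitian form $h$ we
denote by $h^{-1}$ the induced form on the dual space.

\begin{dof}
A pseudo K\"ahler manifold is {\bf pseudo hyper K\"ahler} if it carries a
holomorphic symplectic form which is parallel for the Levi-Civita
connection. In the positive definite case it is {\bf hyper K\"ahler}.
\end{dof}

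By a {\bf Lagrangean splitting} we mean a decomposition $V=L\oplus L'$
into $\tau$-invariant Lagrangean subspaces.

\begin{dof}
$M$ is {\bf transversal} to the splitting if $T_mM\cap L'=0$ for all
$m\in M$.
\end{dof}

This holds if $M$ is in general position in the sense of \cite{C}, that is,
if the projection to $L$ maps $M$ isomorphically onto its image. It also
holds for every splitting if $M$ is K\"ahler, because $\gamma$ vanishes on
$L'$. Thus transversality covers both cases of \cite[Thm.~1.5]{C}.

For transversal $M$ the projection identifies each $T_mM$ with $L$, so
that $\tau|L$ gives a real structure on $TM$. Let $\rho$ be the dual real
structure on $T^*M$. The {\bf generalized Calabi Ansatz} is the function
\begin{equation}\label{KEqu}
K(\sigma)=\gamma(m,m)+g_m^{-1}(\sigma+\rho\sigma,\sigma+\rho\sigma)\,,
\qquad \sigma\in T_m^*M\,.
\end{equation}
We denote by $G=(\partial_I\partial_{\bar J}K)$ its complex Hessian and by
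$\Omega$ the standard holomorphic symplectic form of $N=T^*M$.

\begin{thm}[\cite{C-F-G}, \cite{C}]\label{mainThm}
Let $M\subset V$ be a Lagrangean pseudo K\"ahler submanifold of complex
signature $(k,l)$, transversal to a Lagrangean splitting. Then $G$ is a
pseudo K\"ahler metric of complex signature $(2k,2l)$ on $N$, and $\Omega$
is parallel with respect to $G$. In particular, $(N,G)$ is pseudo hyper
K\"ahler, and it is hyper K\"ahler if $M$ is K\"ahler.
\end{thm}

\noindent
{\bf Proof:} We first fix notation. Write $x\cdot y=\sum x_jy_j$ for the
standard bilinear form of $\C^n$. Dual real bases of $L$ and $L'$ identify
$V$ with $\C^n\times\C^n$, in such a way that $\tau$ is complex conjugation
and
\[
\omega((q,p),(q',p'))=q\cdot p'-p\cdot q'\,.
\]
Locally $M$ is a holomorphic graph $u(z)=(z,f(z))$. Its tangent vectors
are $(\xi,A\xi)$, where $A=A(z)$ is the Jacobian matrix of $f$. Since $M$
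is Lagrangean, $A$ is symmetric. Hence the matrix of $g$ is
\[
g=i(\bar A-A)\,,
\]
which is real and symmetric. In the coordinates $(z,w)$ of the covector
$\sigma=w\cdot dz$ we have $\Omega=\sum dz_j\wedge dw_j$ and
\begin{equation}\label{KcoordEqu}
K=\gamma(u(z),u(z))+s\cdot g^{-1}s\,,\qquad s=w+\bar w\,.
\end{equation}

For $v\in V^\tau$ define the {\bf translation} $t_v:N\to N$ by
\begin{equation}\label{tEqu}
t_v(\sigma)=\sigma+i\,\omega(v,\cdot)|T_mM\,,\qquad\sigma\in T_m^*M\,.
\end{equation}

\begin{lemma}\label{transLemma}
The translations preserve $\Omega$ and $G$, and $V^\tau$ acts through them
simply transitively on each fibre of $N$.
\end{lemma}

\noindent
{\bf Proof:} The map $t_v$ adds the differential of the holomorphic
function $i\,\omega(v,\cdot)|M$. So it is biholomorphic and preserves
$\Omega$. For $v=(a,b)\in\R^n\times\R^n$ it reads
\[
(z,w)\mapsto(z,\,w+i(Aa-b))\,,\qquad\mbox{so that}\quad s\mapsto s-ga\,.
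\]
If $t_v$ fixes a point, then $ga=0$, hence $a=0$ and then $b=0$. The real
linear map $v\mapsto i(Aa-b)$ is therefore a bijection $\R^{2n}\to\C^n$,
which proves simple transitivity. Finally, by (\ref{KcoordEqu}),
\[
K\circ t_v-K=-2\,a\cdot s+a\cdot ga
=2\,{\rm Re}\,(-2\,a\cdot w-i\,a\cdot Aa)\,.
\]
This is the real part of a holomorphic function, so $t_v^*G=G$. $\Box$

\begin{lemma}\label{zeroLemma}
Along the zero section, where $TN=TM\oplus T^*M$, we have
$G=g\oplus 2g^{-1}$.
\end{lemma}

\noindent
{\bf Proof:} The first term of (\ref{KcoordEqu}) contributes
$\gamma(\partial_ju,\partial_ku)=g_{jk}$, since $u$ is holomorphic. In the
second term, both factors $s$ vanish along the zero section, so each of
them must receive one of the two derivatives. As $s=w+\bar w$, this leaves
only $2g^{-1}$, in the $w\bar w$-block. $\Box$

\begin{lemma}\label{ChernLemma}
Let $\Omega$ be a holomorphic 2-form on any pseudo K\"ahler manifold
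$(N,G)$, and put $\beta X=\Omega(X,\cdot)$. If
$G^{-1}(\beta X,\beta Y)=c\,G(X,Y)$ for a constant $c\neq0$ and all $X,Y$,
then $\Omega$ is parallel.
\end{lemma}

\noindent
{\bf Proof:} A holomorphic vector bundle with a nondegenerate Hermitian
form $h$ has at most one connection $D$ with $Dh=0$ and
$D^{0,1}=\bar\partial$, the Chern connection. Indeed, these conditions give
$h(DX,Y)=\partial\,h(X,Y)$ for holomorphic sections $X,Y$, which determines
$DX$. On a pseudo K\"ahler manifold the Levi-Civita connection $\nabla$ is
the Chern connection of $(TN,G)$: it preserves $G$ and the complex
structure, and $\nabla^{0,1}=\bar\partial$ because it has no torsion.
Its dual $\nabla^*$ is then the Chern connection of $(T^*N,G^{-1})$.

By hypothesis, $\beta$ is a holomorphic isometry from $(TN,cG)$ onto
$(T^*N,G^{-1})$. Uniqueness gives $\beta^{-1}\nabla^*\beta=\nabla$, which
says that $\nabla\Omega=0$. $\Box$

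\medskip
We can now conclude. At a point of the zero section, Lemma~\ref{zeroLemma}
shows that $G$ is nondegenerate of complex signature $(2k,2l)$, with
$G^{-1}=g^{-1}\oplus\frac12g$. For $X=(\xi,\eta)$ we have
$\beta X=(-\eta,\xi)$, and so
\[
G^{-1}(\beta X,\beta X)=\eta\cdot g^{-1}\bar\eta
+\tfrac12\,\xi\cdot g\bar\xi=\tfrac12\,G(X,X)\,.
\]
By Lemma~\ref{transLemma}, every point of $N$ is carried to the zero section
by a biholomorphic map preserving $G$ and $\Omega$. Hence the statement on
the signature and the last identity hold on all of $N$. Thus $G$ is a pseudo
K\"ahler metric with potential $K$, and after polarization
Lemma~\ref{ChernLemma} applies with $c=\frac12$. This proves
Thm.~\ref{mainThm}. $\Box$

\medskip\noindent
{\bf Remark 1:} The coordinate expression of $G$, with which the proof in
\cite{C} begins, is a by-product. The translation carrying $(z,w)$ to the
zero section has $a=g^{-1}s$. Pulling back $g\oplus2g^{-1}$ by it, we find
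at that point
\[
G=dz\cdot g\,d\bar z+2\,\theta\cdot g^{-1}\bar\theta\,,\qquad
\theta=dw+i\,(dA)\,g^{-1}s\,.
\]

\section{Independence of the Lagrangean splitting and the action of the
duality group}
Neither the translations (\ref{tEqu}) nor the form $g\oplus2g^{-1}$ involve
a splitting. This removes the transversality hypothesis, in agreement with
the intrinsic constructions of \cite{F}, \cite{H2} and \cite{A-C-D}. We need
a standard fact of linear algebra, cf.\ \cite[\S41]{Ar}.

\begin{lemma}\label{splitLemma}
For each Lagrangean subspace $\Lambda\subset V$ there is a Lagrangean
splitting with $\Lambda\cap L'=0$.
\end{lemma}

\noindent
{\bf Proof:} Take real symplectic coordinates $(q,p)$ and let $E$ be the
image of $\Lambda$ under $(q,p)\mapsto q$. Choose $I\subset\{1,\ldots,n\}$
such that the $q_j$, $j\in I$, are linear coordinates on $E$. Define $L'$
by $q_j=0$ for $j\in I$ and $p_j=0$ for $j\notin I$, and let $L$ be the
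complementary coordinate subspace. Both are Lagrangean and
$\tau$-invariant. If $(q,p)\in\Lambda\cap L'$, then $q=0$ by the choice of
$I$. Since $\Lambda$ is isotropic, $p$ annihilates $E$, and the choice of
$I$ gives $p=0$. $\Box$

\medskip
The {\bf duality group} $Aut_d(M)$ is the group of linear automorphisms of
$(V,\omega,\tau)$ which map $M$ onto itself. It acts on $T^*M$ by
cotangent lifts.

\begin{thm}\label{canThm}
Let $M\subset V$ be any Lagrangean pseudo K\"ahler submanifold of complex
signature $(k,l)$. There is exactly one translation invariant field $G$ of
Hermitian forms on $T^*M$ which equals $g\oplus2g^{-1}$ along the zero
section. It is a pseudo hyper K\"ahler metric of complex signature $(2k,2l)$
with parallel form $\Omega$. Over every open subset of $M$ which is
transversal to a splitting it has the potential (\ref{KEqu}). The group
$V^\tau\rtimes Aut_d(M)$ preserves $G$ and $\Omega$.
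\end{thm}

\noindent
{\bf Proof:} By Lemma~\ref{splitLemma}, $M$ is covered by open sets each of
which is transversal to some splitting. Over such a set,
Lemmas~\ref{transLemma} and~\ref{zeroLemma} show that the metric of
Thm.~\ref{mainThm} has the two required properties. These determine it,
because the translations are transitive on the fibres. So the local metrics
agree on overlaps. The lift of $\varphi\in Aut_d(M)$ preserves $\Omega$, the
zero section and $g\oplus2g^{-1}$, and it conjugates $t_v$ into
$t_{\varphi v}$. By uniqueness it preserves $G$. $\Box$

\section{Torus bundles and the intermediate Jacobians of gauged Calabi Yau
3-folds}
Since $M$ is Lagrangean, the map $v\mapsto i\,\omega(v,\cdot)|T_mM$ induces
an isomorphism $V/T_mM\to T_m^*M$. This identifies the normal bundle
$\mathcal N$ of $M$ holomorphically with $T^*M$, and $t_v$ with the addition
of $v$.

\begin{cor}[{cf.\ \cite[Thm.~3.1]{C}}]\label{torusCor}
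For every lattice $\Gamma\subset V^\tau$, the pseudo hyper K\"ahler
structure of Thm.~\ref{canThm} descends to the holomorphic torus bundle
$\mathcal N/\Gamma\to M$.
\end{cor}

\noindent
{\bf Proof:} By Lemma~\ref{transLemma}, the map $(m,v)\mapsto t_v(0_m)$ is a
$V^\tau$-equivariant diffeomorphism $M\times V^\tau\to T^*M$. So $\Gamma$
acts freely and properly discontinuously, and it preserves $G$ and $\Omega$.
$\Box$

\medskip
Let $X$ be a compact K\"ahler 3-fold with holonomy $SU(3)$ and put
$h=h^{2,1}(X)$. Take $V=H^3(X,\C)$, with the intersection form as $\omega$
and complex conjugation as $\tau$. We use the same facts from Hodge theory
as \cite{C}. The Kuranishi space $S$ of $X$ is smooth of dimension $h$
\cite{Ti}, \cite{To}. After shrinking $S$, the period map embeds the space
of {\bf gauged Calabi Yau 3-folds}, that is, of pairs consisting of a
deformation $X_t$, $t\in S$, and a holomorphic volume form on it, as a cone
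$M_X\subset V$ with tangent spaces $H^{3,0}(X_t)\oplus H^{2,1}(X_t)$
\cite{B-G}. By the Hodge-Riemann relations these spaces are Lagrangean, and
$\gamma$ has complex signature $(1,h)$ on them. The {\bf bundle of
intermediate Jacobians} $\mathcal J\to M_X$ has the fibres
\[
H^3(X,\C)\big/\big(H^{3,0}(X_t)+H^{2,1}(X_t)+\Gamma\big)\,,
\]
where $\Gamma$ is the image of $H^3(X,\Z)$ in $V^\tau$.

\begin{thm}[{cf.\ \cite[Thm.~3.5]{C}, \cite{F}}]\label{JacThm}
$\mathcal J$ carries a pseudo hyper K\"ahler structure of complex signature
$(2,2h)$ which depends on no choice of Lagrangean splitting.
\end{thm}

\noindent
{\bf Proof:} We have $\mathcal J=\mathcal N/\Gamma$ for $M=M_X$, so
Cor.~\ref{torusCor} applies. $\Box$

\end{document}
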